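\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,xspace,hyperref}

\newcommand{\IP}[1]{IP$_{#1}$\xspace}
\newcommand{\IPn}{\IP n}
\newcommand{\NIPn}{NIP$_n$\xspace}
\newcommand{\U}{\mathbb U}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathcal C}
\newcommand{\OO}{\mathcal O}
\newcommand{\bC}{\mathbf C}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\alg}{^{\mathrm{alg}}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ac}{ac}

\theoremstyle{plain}
\newtheorem{fct}{Fact}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{con}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\begin{document}

\title{Strictly \NIPn fields with a derivation or an automorphism}
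\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \NIPn hierarchy is conjectured to collapse for fields, and it has been expected to collapse as well for fields with a derivation or an automorphism. We show that both of these expectations fail, at every level. Any infinite structure in a finite relational language is interpretable, up to elementary equivalence, in an algebraically closed differential field and in an algebraically closed difference field which are \NIPn for exactly the same $n$.
\end{abstract}

\section{Introduction}

Call a structure \emph{strictly \NIPn} if it is \NIPn and has \IP{n-1}. Can a field with a single natural operator be strictly \NIPn? We show that it can:

\begin{thm}\label{main}
Let $n\geqslant2$.
\begin{enumerate}
\item There is a strictly \NIPn differential field $(k,\partial)$, with $k$ algebraically closed of characteristic $0$. The formula
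$$\phi(y_1,\dots,y_n)\colon\ \exists x\neq0\ \ (1+x)\,\partial x=(y_1+\dots+y_n)\,x$$
has \IP{n-1} in it.
\item There is a strictly \NIPn difference field $(K,\sigma)$, with $K$ algebraically closed of characteristic $0$.
\end{enumerate}
\end{thm}

In fact, either operator is enough to reproduce the behavior of an arbitrary structure. The following is an analogue, for fields with one operator, of the theorem of Chernikov and Hempel \cite{CH1} on Mekler's groups.

\begin{thm}\label{mekler}
Let $N$ be an infinite structure in a finite relational language. There are an algebraically closed differential field $(k,\partial)$ and an algebraically closed difference field $(K,\sigma)$, of characteristic $0$, such that:
\begin{enumerate}
\item each of them interprets a model of $\mathrm{Th}(N)$, possibly with parameters;
\item for every $n\geqslant1$, each of them is \NIPn iff $N$ is \NIPn.
\end{enumerate}
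\end{thm}

Boissonneau proved that a \NIPn henselian valued field with NIP residue field is NIP \cite{Bo}. This breaks down when an automorphism is added, even one that cannot be seen in the residue field or the value group:

\begin{cor}\label{valued}
For each $n\geqslant2$, there is an algebraically closed valued field $(K,v)$ with an automorphism $\sigma$, inducing the identity on the residue field and on the value group, such that $(K,v,\sigma)$ is strictly \NIPn.
\end{cor}

\subsection{The collapse conjecture}

The properties \NIPn, or $n$-dependence, were introduced by Shelah \cite{Sh}; NIP$_1$ is NIP. The hierarchy is strict: the random $n$-uniform hypergraph is strictly \NIPn \cite{CPT}, and so are some groups \cite{CH1}. For fields, Chernikov and Hempel proposed the following.

\begin{con}[\cite{CH2}]\label{conj}
For $n\geqslant 2$, no pure field is strictly \NIPn.
\end{con}

The evidence is that the usual reasons for a field to have IP give \IPn for all $n$ at once:

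\begin{fct}[\cite{He}]
A field has \IPn for every $n$ if it is PAC and not separably closed, or if it is infinite and has an Artin-Schreier extension.
\end{fct}

Arbitrary expansions of fields can of course be strictly \NIPn, but the natural ones were expected to obey the conjecture. Derivations and valuations are mentioned in \cite{CH2}, valuations and automorphisms in \cite[\S3]{Bo}. For henselian valuations, this expectation is equivalent to Conjecture \ref{conj} by \cite{Bo}. Theorem \ref{main} refutes it for derivations and for automorphisms.

We do not settle Conjecture \ref{conj} itself: as pure fields, our examples are algebraically closed. We also say nothing about positive characteristic, where the stable fields conjecture has just been proved \cite{CFTY}.

\subsection{Hiding a predicate in a derivation}

We store information in the solvability of the equations
$$(1+x)\,\partial x=c\,x,\qquad x\neq0,$$
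where $c$ is a nonzero constant. We show that the set of $c$ for which there is a solution can be any subset of the nonzero constants, up to elementary equivalence, and that it can be made the only source of complexity. The difficulty is the second point. One has to give solutions to every equation which is unrelated to these, and to do so by first-order axioms. This rests on a degree bound, Proposition \ref{definable}.

Several ideas are borrowed. The equation with $c=1$, and the algebraic independence of its solutions, are due to Rosenlicht \cite{R1}. Hrushovski and Itai \cite{HI} obtained model complete differential fields by omitting the solutions of a trivial strongly minimal equation, once they had shown that orthogonality to it is definable. We follow their plan, but for a family whose parameter $c$ varies and may itself be a new constant. Marker and Miller \cite{MM} coded graphs by pairwise orthogonal equations inside differentially closed fields, where the coding is not first-order. The passage from derivations to automorphisms uses Scanlon's valued $D$-fields \cite{Sc}. Our transfer arguments are in the spirit of \cite{JS,Bo2}, and we prove them directly.

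Section \ref{sec-transfer} gives a criterion for \NIPn, and Section \ref{sec-eq} studies the equations. Differential fields are treated in Section \ref{sec-diff} and difference fields in Section \ref{sec-auto}.

\section{\texorpdfstring{\NIPn}{NIPn} transfer}\label{sec-transfer}

We use the following symmetric form of the definition; see \cite[\S5]{CPT} for its equivalence with Shelah's. Variables may be tuples.

\begin{dfn}
A formula $\phi(x_0,\dots,x_n)$ has \IPn if, for every $m$ and every $R\subseteq\{1,\dots,m\}^{n+1}$, there are $a^s_i$ ($s\leqslant n$, $1\leqslant i\leqslant m$) such that $\phi(a^0_{i_0},\dots,a^n_{i_n})$ holds iff $(i_0,\dots,i_n)\in R$. Otherwise it is \NIPn. A structure is \NIPn if all formulas are \NIPn in it.
\end{dfn}

\begin{fct}[\cite{CPT}]\label{CPT}
NIP structures are \NIPn, and Boolean combinations of \NIPn formulas are \NIPn.

Let $G=G_0\sqcup\dots\sqcup G_n$ be the countable ordered random $(n+1)$-partite hypergraph. If $\phi$ has \IPn, there is a $G$-indiscernible family $(a_g)_{g\in G}$ such that, for $g_s\in G_s$, $\phi(a_{g_0},\dots,a_{g_n})$ holds iff $(g_0,\dots,g_n)$ is an edge. In particular, each $(a_g)_{g\in G_s}$ is an indiscernible sequence.
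\end{fct}

We work in a monster model, and fix a sublanguage $\mathcal L_0$ whose quantifier-free formulas are NIP. Let $E$ be a small set. A \emph{frame over $E$} is a tuple $\bar p=(p_0,\dots,p_n)$ of global complete quantifier-free $\mathcal L_0$-types, each finitely satisfiable in $E$. A \emph{$\bar p$-tuple} is a tuple $\bar b=(b_0,\dots,b_n)$ such that $b_s$ realizes $p_s|Eb_{s+1}\dots b_n$ for each $s$. By finite satisfiability, the $\bar p$-tuples are exactly the realizations of one complete quantifier-free $\mathcal L_0$-type over $E$.

\begin{dfn}
The formula $\phi(x_0,\dots,x_n)$ \emph{separates over $E$} if, for every frame $\bar p$ over $E$ in the variables $x_0,\dots,x_n$, there are a \NIPn formula $\psi$ of some structure, possibly with parameters, and maps $u_s$ defined on the realizations of $p_s|E$, such that
$$\phi(b_0,\dots,b_n)\iff\psi(u_0(b_0),\dots,u_n(b_n))$$
for all $\bar p$-tuples $\bar b$. The maps $u_s$ need not be definable.
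\end{dfn}

\begin{lem}\label{criterion}
Suppose that every countable set is contained in a small set over which $\phi$ separates. Then $\phi$ is \NIPn.
\end{lem}

\begin{proof}
Suppose not, take $(a_g)$ as in Fact \ref{CPT}, and let $E$ contain all the $a_g$, with $\phi$ separating over $E$. Let $p_s$ consist of the quantifier-free $\mathcal L_0$-formulas, with parameters, satisfied by $a_g$ for all large enough $g\in G_s$. Since these formulas are NIP, $p_s$ is complete. So $\bar p$ is a frame over $E$, and we get $\psi$ and $u_0,\dots,u_n$.

Fix $R\subseteq\{1,\dots,m\}^{n+1}$. Using the extension property of $G$, choose one at a time distinct vertices $g^s_{l,i}\in G_s$, for $l<\omega$ and $1\leqslant i\leqslant m$, so that $g^s_{l,i}$ tends to $+\infty$ with $l$, and so that $(g^0_{l_0,i_0},\dots,g^n_{l_n,i_n})$ is an edge iff $(i_0,\dots,i_n)\in R$. Fix a nonprincipal ultrafilter on $\omega$. For $s=n,n-1,\dots,0$, let $b^s=(b^s_1,\dots,b^s_m)$ realize the ultralimit in $l$ of the complete types of $(a_{g^s_{l,1}},\dots,a_{g^s_{l,m}})$ over $Eb^{s+1}\dots b^n$.

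Each $(b^0_{i_0},\dots,b^n_{i_n})$ is a $\bar p$-tuple, and it satisfies $\phi$ iff $(i_0,\dots,i_n)\in R$. So the tuples $u_s(b^s_i)$ realize the pattern $R$ for $\psi$. As $R$ was arbitrary, $\psi$ has \IPn, a contradiction.
\end{proof}

\section{A family of differential equations}\label{sec-eq}

Let $\U$ be a monster model of DCF$_0$, with field of constants $\CC$. We write $x'$ for $\partial x$, $C_A$ for the constants of a differential field $A$, and $A\gen{a}$ for the differential field generated by $a$ over $A$. The set $\acl(B)$ is the algebraic closure of the differential field generated by $B$.

We refer to \cite{Ma} for the basic theory. We use freely that DCF$_0$ is stable and eliminates quantifiers, and that any differential subfield $A$ is linearly disjoint from $\CC$ over $C_A$. In particular, if $C_A\subseteq C\subseteq\CC$, then the constant field of $AC$ is $C$.

For $c\in\CC^\times$, put
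$$X_c=\{x\in\U^\times\mid(1+x)x'=cx\},\qquad X=\bigcup_{c\in\CC^\times}X_c .$$
For $x\in X_c$ we write $\kappa(x)=c$; note that $x$ is not a constant and that $x'/x=\kappa(x)/(1+x)$. The set $X$ is $\emptyset$-definable, and each $X_c$ is infinite. We write $X(A)$ for $X\cap A$.

\subsection{Independence of solutions}

\begin{fct}[{\cite[Prop.~4]{R2}}]\label{Ros}
Let $E\subseteq F$ be fields of characteristic $0$, let $\beta_1,\dots,\beta_r\in E$ be linearly independent over $\Q$, and let $z_1,\dots,z_r\in F^\times$ and $w\in F$. If $dw+\sum_j\beta_j\,dz_j/z_j=0$ in $\Omega_{F/E}$, then $w$ and the $z_j$ are algebraic over $E$.
\end{fct}

The next proof is Rosenlicht's method, with $c$ allowed to vary.

\begin{lem}\label{indep}
Let $E\supseteq\CC$ be an algebraically closed differential subfield of $\U$. Then $X\setminus E$ is algebraically independent over $E$.
\end{lem}

\begin{proof}
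Let $\{x_1,\dots,x_r\}$ be a minimal dependent subset, so $r\geqslant2$. Then $F=E(x_1,\dots,x_r)$ is a differential field. In $\Omega_{F/E}$, there is exactly one linear relation between the $dx_i$ up to scaling, and all of its coefficients are nonzero. The same holds for the forms $\omega_i=(1+1/x_i)\,dx_i$. Write this relation as $\sum\gamma_i\omega_i=0$, with $\gamma_1=1$.

The Lie derivative $L(f\,dg)=f'\,dg+f\,d(g')$ is well defined on $\Omega_{F/E}$, and $L\omega_i=d\kappa(x_i)=0$. So $\sum\gamma_i'\omega_i=0$. Since $\gamma_1'=0$, all the $\gamma_i$ are constants, hence lie in $E$.

Write $\gamma_i=\sum_jm_{ij}\beta_j$, with $m_{ij}\in\mathbb Z$ and with the $\beta_j\in\CC$ linearly independent over $\Q$. Fact \ref{Ros}, applied to $w=\sum\gamma_ix_i$ and $z_j=\prod_ix_i^{m_{ij}}$, gives $\sum\gamma_i\,dx_i=0$. This relation must be proportional to $\sum\gamma_i(1+1/x_i)\,dx_i=0$. So all the $x_i$ are equal, a contradiction.
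\end{proof}

\begin{lem}\label{finite}
Let $B\subset\U$ be small.
\begin{enumerate}
\item $X(\acl(B\CC))=X(\acl(B))$. Hence $X\setminus\acl(B)$ is algebraically independent over $\acl(B\CC)$.
\item For any finite tuple $a$, the set $X(\acl(Ba))\setminus\acl(B)$ is finite.
\end{enumerate}
\end{lem}

\begin{proof}
Put $E_0=\acl(B\CC)$, let $b\subseteq a$ be a differential transcendence basis of $E_0\gen a$ over $E_0$, and put $E=\acl(E_0b)$. Elements of $E\setminus E_0$ are differentially transcendental over $E_0$, so $X(E)=X(E_0)$. As $\acl(Ea)$ has finite transcendence degree over $E$, Lemma \ref{indep} shows that $X(\acl(Ba\CC))\setminus E_0$ is finite.

For $B=\emptyset$, this says that $X(\acl(a\CC))$ is finite. This set is invariant under automorphisms fixing $a$, so it is contained in $\acl(a)$. This proves 1, and 2 follows.
\end{proof}

\begin{cor}\label{addone}
Let $A$ be a small algebraically closed differential field and let $x\in X\setminus A$, with $\kappa(x)\in A$. Then $B=A(x)\alg$ satisfies $C_B=C_A$ and $X(B)=X(A)\cup\{x\}$.
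\end{cor}

\begin{proof}
The field $B$ has transcendence degree $1$ over $A$. So $x$ would be algebraic over $A(z)$ for any new constant $z$, or any other new element $z$ of $X$. This contradicts Lemma \ref{finite}.
\end{proof}

\begin{lem}\label{trivial}
If $B_1$ and $B_2$ are independent over $A$, then
$$X(\acl(AB_1B_2))\subseteq\acl(AB_1)\cup\acl(AB_2).$$
\end{lem}

\begin{proof}
We may take $B_1,B_2$ to be finite tuples $a,b$. Let $x$ be a counterexample. Take a Morley sequence $(b_ix_i)_{i<\omega}$ in the type of $bx$ over $\acl(Aa)$, and put $B=A\cup\{b_i\mid i<\omega\}$. The $x_i$ are distinct, since $x\notin\acl(Aa)$.

The tuple $a$ is independent from $B$ over $A$, hence over $Ab_i$. As $x_i\in\acl(Aab_i)\setminus\acl(Ab_i)$, we get $x_i\in\acl(Ba)\setminus\acl(B)$ for all $i$. This contradicts Lemma \ref{finite}.
\end{proof}

For $r\geqslant1$, let $Y_r$ be the $\emptyset$-definable set of all sums $\sum_{i=1}^rx_i'/x_i$, where $x_1,\dots,x_r\in X$ are distinct. Such a sum remembers its terms:

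\begin{lem}\label{trace}
If $x_1,\dots,x_r\in X$ are distinct and $z=\sum x_i'/x_i$, then $x_1,\dots,x_r\in\acl(z)$.
\end{lem}

\begin{proof}
Let $I=\{i\mid x_i\notin\acl(z)\}$. Then $\sum_{i\in I}\kappa(x_i)/(1+x_i)\in\acl(z)$. The $\kappa(x_i)$ are nonzero constants, and the $x_i$ with $i\in I$ are algebraically independent over $\acl(z\CC)$. So $I$ is empty.
\end{proof}

\subsection{Free equations}

Let $f\in\U\{y\}$ be irreducible, of order $m\geqslant1$, and let $A$ be a small algebraically closed differential field containing its coefficients. A solution $y$ of $f=0$ is \emph{generic over $A$} if $y,\dots,y^{(m-1)}$ are algebraically independent over $A$. All such solutions have the same type over $A$.

\begin{dfn}
We call $f$ \emph{free} if $X(\acl(Ay))=X(A)$ for $y$ generic over $A$.
\end{dfn}

This does not depend on $A$. Indeed, if $A\subseteq B$ and $y$ is generic over $B$, then $y$ is independent from $B$ over $A$. So Lemma \ref{trivial} gives $X(\acl(By))\setminus B=X(\acl(Ay))\setminus A$.

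\begin{lem}\label{linear}
Linear equations of positive order, homogeneous or not, are free.
\end{lem}

\begin{proof}
Choose $A$ containing one solution and a fundamental system of solutions of the homogeneous equation. Then all solutions lie in $A\CC$, and Lemma \ref{finite} applies.
\end{proof}

To show that freeness is definable, we will bound the poles of the sums in Lemma \ref{trace}. The tool is the following local computation.

\begin{lem}\label{local}
Let $\OO\supseteq\Q$ be a discrete valuation ring with uniformizer $\pi$ and fraction field $L$, and let $D$ be a derivation of $L$ with $D(\OO)\subseteq\OO$. Extend $D$ and the valuation $v$ to $L\alg$, with $v(\pi)=1$. Then for every nonzero $g\in L\alg$,
$$v\left(\frac{Dg}g-v(g)\frac{D\pi}\pi\right)>-1.$$
In particular $v(Dg/g)\geqslant-1$. If $D\pi\in\pi\OO$, then $v(Dg/g)\geqslant0$.
\end{lem}

\begin{proof}
Let $\OO^{sh}\subset L\alg$ be the strict henselization given by $v$. It is a union of localizations of \'etale $\OO$-algebras, so $D$ preserves it. Since the residue characteristic is $0$, $L\alg$ is generated over it by a compatible system of roots of $\pi$. Thus $g$ is a finite sum $\sum_qu_q\pi^q$, where the $u_q$ are units of $\OO^{sh}$ and the exponents $q\in\Q$ are distinct modulo $\mathbb Z$. The least exponent is $q_0=v(g)$, and
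$$Dg-q_0\frac{D\pi}\pi\,g=\sum_q\left(Du_q+(q-q_0)\,u_q\frac{D\pi}\pi\right)\pi^q.$$
Every term on the right has valuation $>q_0-1$. If $D\pi\in\pi\OO$, every term has valuation $\geqslant q_0$.
\end{proof}

\begin{prop}\label{definable}
Among differential polynomials of order $m\geqslant 1$ and total degree at most $e$, the free ones are defined by a quantifier-free formula in the coefficients, without parameters.
\end{prop}

\begin{proof}
We show that there is $M$, depending only on $e$, such that an irreducible $f$ is not free iff the following holds:
\begin{itemize}
\item[$(*)$] there are $r\leqslant m$ and an irreducible $Q\in\U[Z_0,\dots,Z_{m-1},Z]\setminus\U[Z]$, of total degree at most $M$, such that a solution $y$ of $f=0$, generic over the coefficients of $f$ and $Q$, satisfies
$$\exists z\in Y_r\quad Q(y,\dots,y^{(m-1)},z)=0.$$
\end{itemize}

\paragraph{$(*)$ is definable.} Irreducibility is definable in bounded degree. By quantifier elimination, it remains to express, uniformly in the coefficients, that a differential polynomial $g$ vanishes at the generic solution of $f$. Multiply $g$ by a power of the separant of $f$, and use the derivatives of $f$ to eliminate $y^{(m+1)},y^{(m+2)},\dots$ This gives $g_1$ of order at most $m$, and the condition is that $f$ divides $g_1$.

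\paragraph{$(*)$ implies that $f$ is not free.} Let $A$ contain the coefficients of $f$ and $Q$. Then $z\in\acl(Ay)$. If $z$ were in $A$, then $Z-z$ would divide $Q$, which is excluded. By Lemma \ref{trace}, $\acl(z)$ contains an element of $X\setminus A$.

\paragraph{The converse: setting up.} Suppose that $f$ is not free, and let $y$ be generic over $A$. Put $y_i=y^{(i)}$, $R=A[y_0,\dots,y_{m-1}]$ and $F_0=\mathrm{Frac}(R)$. Then $F=A\gen y=F_0(y_m)$ has degree at most $e$ over $F_0$.

Let $x_1,\dots,x_r$ enumerate $X(F\alg)\setminus A$. They are algebraically independent over $A$, so $1\leqslant r\leqslant m$. The element $z=\sum x_i'/x_i$ is fixed by the Galois group of $F$, so $z\in F$. By Lemma \ref{trace}, $z\notin A$.

View $f$ as a polynomial in $y_m$ over $R$. Let $a$ be its leading coefficient, and let $\Delta$ be the product of $a$ and its discriminant. So $\Delta\neq0$ and $\deg\Delta\leqslant2e^2$. On $F\alg$ we have
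\begin{equation}\label{decomp}
\partial=\partial_A+\sum_{i<m}y_{i+1}\frac{\partial}{\partial y_i},
\end{equation}
where $\partial_A$ agrees with $\partial$ on $A$ and kills $y_0,\dots,y_{m-1}$. The derivations $\partial_A$ and $\partial/\partial y_i$ preserve $R$ and do not raise degrees. Below, $\pi$ is a prime of $R$, and $v$ is any extension of the $\pi$-adic valuation to $F\alg$.

\paragraph{Primes not dividing $\Delta$.} Here $R_{(\pi)}[y_m]$ is \'etale over $R_{(\pi)}$. So the valuation ring $\OO$ of $v$ on $F$ has uniformizer $\pi$, and \eqref{decomp} shows that $\partial\OO\subseteq\OO$. We claim that $v(x'/x)>-1$ for every $x\in X(F\alg)$.

If $\pi'\in\pi\OO$, this is immediate from Lemma \ref{local}. Otherwise $\pi'$ is a unit. Then the lemma gives $v(g'/g)=-1$ when $v(g)\neq0$, and $v(g'/g)>-1$ when $v(g)=0$. In particular, the constant $\kappa(x)$ has valuation $0$. If $v(x)\neq0$, then $v(1+x)\leqslant0$, so $x'/x=\kappa(x)/(1+x)$ has valuation $\geqslant0$ instead of $-1$. Hence $v(x)=0$, and the claim follows.

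Thus $v(z)>-1$. But $z\in F$, so $v(z)$ is an integer. Therefore $v(z)\geqslant0$.

\paragraph{Primes dividing $\Delta$.} As $ay_m$ is integral over $R$, we have $v(y_m)\geqslant-v(a)$. Apply Lemma \ref{local} to $R_{(\pi)}$ and to each of $\partial_A$, $\partial/\partial y_i$. By \eqref{decomp},
$$v(z)\geqslant-1-v(a)\geqslant-2v(\Delta).$$

\paragraph{At infinity.} Let $w$ be any extension to $F\alg$ of the valuation $-\deg$ of $F_0$. The derivations $\partial_A$ and $\partial/\partial y_i$ preserve the valuation ring of $-\deg$ and its maximal ideal. Also $w(y_i)\geqslant-e$ for $i\leqslant m$. So Lemma \ref{local} and \eqref{decomp} give $w(z)\geqslant-e$.

\paragraph{Conclusion.} The minimal polynomial of $\Delta^2z$ over $F_0$ has degree at most $e$. By the three estimates, its coefficients lie in $R$ and have degree at most $e(4e^2+e)$. So $(y_0,\dots,y_{m-1},z)$ is a zero of a nonzero polynomial over $A$ whose total degree is bounded in terms of $e$. Let $Q$ be an irreducible factor vanishing at this point. It stays irreducible over $\U$, and $Q\notin A[Z]$ because $z\notin A$. So $(*)$ holds.
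\end{proof}

\section{\texorpdfstring{\NIPn}{NIPn} differential fields}\label{sec-diff}

\subsection{Prescribing the solvable equations}

\begin{dfn}
Let $T$ be the theory of algebraically closed differential fields $k$ of characteristic $0$ such that:
\begin{enumerate}
\item for each $c\in C_k^\times$, the set $X_c(k)$ is empty or infinite;
\item for each free $f\in k\{y\}$ and each nonzero $g\in k\{y\}$ of smaller order, there is $y\in k$ with $f(y)=0$ and $g(y)\neq0$.
\end{enumerate}
For $k\vDash T$, put $P_k=\{c\in C_k^\times\mid X_c(k)\neq\emptyset\}$ and $\bC(k)=(C_k,+,\cdot,P_k)$.
\end{dfn}

These axioms are first-order by Proposition \ref{definable}, and $\bC(k)$ is definable in $k$. By Lemma \ref{linear}, every nonzero linear differential operator is surjective on $k$, and each equation $y'=ay$ has a nonzero solution. In particular the derivation is not zero.

\begin{prop}\label{exist}
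Let $C$ be an algebraically closed field of characteristic $0$, and let $P\subseteq C^\times$ be arbitrary. There is $k\vDash T$ with $\bC(k)\succcurlyeq(C,+,\cdot,P)$.
\end{prop}

\begin{proof}
Embed $C$ in $\CC$. We consider pairs $(A,P_A)$, where $A\subset\U$ is a small algebraically closed differential field, $(C_A,P_A)\succcurlyeq(C,P)$, and $\kappa(X(A))\subseteq P_A$. Order them by inclusion of the fields together with elementary extension of the structures $(C_A,P_A)$. The pair $(C,P)$ is one of them, and they are closed under unions of small chains. A pair can be extended in two ways.

Given $c\in P_A$, we can adjoin any $x\in X_c\setminus A$, by Corollary \ref{addone}.

Given a free $f$ over $A$, we can adjoin a solution $y$ generic over $A$. Indeed, $B_0=\acl(Ay)$ satisfies $X(B_0)=X(A)$, though it may have new constants. Take an elementary extension $(C_1,P_1)$ of $(C_A,P_A)$ of large transcendence degree, and embed the field $C_1$ in $\CC$ over $C_A$ so that it contains $C_{B_0}$. Then $B=(B_0C_1)\alg$ has constant field $C_1$, and $X(B)=X(A)$ by Lemma \ref{finite}. So $(B,P_1)$ extends $(A,P_A)$.

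A chain in which every $c\in P_A$ is treated infinitely often, and every free $f$ cofinally often, has the required union.
\end{proof}

\begin{prop}\label{QE}
Let $k_1,k_2\vDash T$, and let $\theta\colon A\to A_2$ be an isomorphism between differential subfields of $k_1$ and $k_2$. If $\theta|C_A$ is a partial elementary map from $\bC(k_1)$ to $\bC(k_2)$, then $\theta$ is elementary.
\end{prop}

\begin{proof}
We may assume that $k_1,k_2$ are $\aleph_1$-saturated and that $A$ is countable. We show that such maps have the back-and-forth property. By symmetry, it is enough to extend $\theta$ to $B=A\gen y\alg$ for a given $y\in k_1$.

\paragraph{Constants.} Extend $\theta|C_A$ to an elementary map on $C_B$. By linear disjointness on both sides, this map and $\theta$ have a common extension to $AC_B$. Extend it further to the algebraic closure. We may thus assume that $A$ is algebraically closed and $C_A=C_B$. No later step changes the constants.

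\paragraph{Elements of $X$.} Let $x\in X(B)\setminus A$ and $c=\kappa(x)$. Then $c\in P_{k_1}\cap A$, so $\theta(c)\in P_{k_2}$. By the first axiom and saturation, there is $x_2\in X_{\theta(c)}(k_2)\setminus A_2$. Both $x$ and $x_2$ are transcendental, and they satisfy corresponding equations of order one. So $x\mapsto x_2$ extends $\theta$ to $A(x)$, and then to $A(x)\alg$. After countably many such steps, we may assume that $X(B)\subseteq A$.

\paragraph{The element $y$.} Assume $y\notin A$, and suppose first that $y$ is differentially transcendental over $A$. Since the derivation of $k_2$ is not zero, no nonzero differential polynomial vanishes on all of $k_2$. By saturation, $k_2$ contains an element $y_2$ differentially transcendental over $A_2$.

Otherwise, $y$ is a generic solution over $A$ of its minimal polynomial $f$, which is free because $X(B)\subseteq A$. So $\theta(f)$ is free too. By the second axiom and saturation, it has a solution $y_2\in k_2$ generic over $A_2$.

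In both cases, $y\mapsto y_2$ extends $\theta$ to $A\gen y$, and then to $B$.
\end{proof}

\subsection{Transfer from the constants}

Independent extensions can create constants together: think of the quotient of two solutions of $y'=y$. Finite satisfiability prevents this.

\begin{lem}\label{constants}
Let $E\subset\U$ be a differential field, and suppose that the quantifier-free type of $a$ over $Eb$ is finitely satisfiable in $E$. Put $F_1=E\gen a$ and $F_2=E\gen b$. Then $C_{F_1F_2}=C_{F_1}C_{F_2}$.
\end{lem}

\begin{proof}
Let $\beta_1,\dots,\beta_r\in F_2$ be linearly independent over $EC_{F_2}$. They are linearly independent over $E\CC$, since $F_2$ is linearly disjoint from $\CC$ over $C_{F_2}$. We claim that they remain so over $F_1\CC$. After clearing denominators, a relation over $F_1\CC$ reads
$$\sum_j\Big(\sum_l\gamma_{jl}\,g_l(a)\Big)\beta_j=0,$$
with $g_l\in E\{x\}$ and $\gamma_{jl}\in\CC$, and with some bracket nonzero. By quantifier elimination, the existence of such $\gamma_{jl}$ is a quantifier-free condition on $a$ over $Eb$. It would therefore hold for a tuple from $E$ in place of $a$, giving a relation over $E\CC$. This proves the claim.

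Now let $h\in F_1F_2$ be a constant. We can write $h=\sum_jf_j\beta_j/\sum_jg_j\beta_j$, with $\beta_j$ as above and $f_j,g_j\in F_1C_{F_2}$. Then $\sum_j(f_j-hg_j)\beta_j=0$, so $h=f_j/g_j$ for some $j$. Thus $h$ is a constant of $F_1C_{F_2}$, that is, $h\in C_{F_1}C_{F_2}$.
\end{proof}

\begin{thm}\label{transferC}
Let $k\vDash T$ and $n\geqslant1$. Then $k$ is \NIPn iff $\bC(k)$ is \NIPn.
\end{thm}

\begin{proof}
One direction holds because $\bC(k)$ is definable in $k$. For the other, take $k$ to be a monster model, embedded in a larger $\U$, and let $\mathcal L_0$ be the language of differential rings. We show that any formula $\phi(x_0,\dots,x_n)$ separates over any small model $E$; Lemma \ref{criterion} then concludes.

Let $\bar p$ be a frame over $E$. Let $H_s$ be the set of differential rational functions over $E$ which are defined, and take a constant value, at the realizations of $p_s|E$. By Lemma \ref{constants} and induction, for a $\bar p$-tuple $\bar b$, the constant field of $E\gen{\bar b}$ is generated by the elements $h(b_s)$, with $s\leqslant n$ and $h\in H_s$.

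All $\bar p$-tuples generate isomorphic differential fields over $E$. So by Proposition \ref{QE}, the type in $\bC(k)$ of the family $(h(b_s))_{s,h}$ determines whether $\phi(\bar b)$ holds. By compactness, there are finite tuples $u_s$ of functions from $H_s$, and a formula $\psi$ of $\bC(k)$, such that $\phi(\bar b)$ is equivalent to $\psi(u_0(b_0),\dots,u_n(b_n))$ on $\bar p$-tuples.
\end{proof}

\subsection{Coding a structure by one predicate}

It remains to find a suitable pair $(C,P)$. We need an algebraically independent set to carry $N$, and $X_1$ provides one.

\begin{prop}\label{code}
Let $N$ be an infinite structure in a finite relational language. There are an algebraically closed field $C$ of characteristic $0$ and a set $P\subseteq C^\times$ such that $(C,+,\cdot,P)$ defines a model of $\mathrm{Th}(N)$ and, for every $n\geqslant 1$, is \NIPn iff $N$ is.
\end{prop}

\begin{proof}
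Take $U\vDash\mathrm{DCF}_0$. By L\"owenheim--Skolem, we may assume that $N$ has universe $X_1(U)$. Let $(U,N)$ be the resulting expansion of the differential field $U$.

\paragraph{Step 1: types in $(U,N)$.} Work in a monster model. We claim that an isomorphism $\theta\colon A\to A_2$ of small algebraically closed differential subfields is elementary as soon as its restriction to $X_1(A)$ is elementary in the language of $N$.

We argue by back-and-forth. Given $x\in X_1\setminus A$, choose $x_2\in X_1$ realizing the image of the type of $x$ over $X_1(A)$ in the language of $N$. Then $x_2\notin A_2$, and $x\mapsto x_2$ extends $\theta$ to $A(x)\alg$. By Corollary \ref{addone}, this adds no other element of $X_1$. Given an arbitrary $y$, we first add in this way all the elements of $X_1(\acl(Ay))$. We then extend to $\acl(Ay)$ using quantifier elimination in DCF$_0$, which adds no further element of $X_1$. The claim follows.

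\paragraph{Step 2: if $N$ is \NIPn, so is $(U,N)$.} Let $\mathcal L_0$ be the language of differential rings, $E$ a small model, and $\bar p$ a frame over $E$. For $b$ realizing $p_s|E$, let $u_s(b)$ enumerate $X_1(\acl(Eb))\setminus E$, which is finite by Lemma \ref{finite}. Choose these enumerations so that the DCF$_0$-type of $(b,u_s(b))$ over $E$ does not depend on $b$.

The entries of a $\bar p$-tuple $\bar b$ are independent over $E$ in DCF$_0$. Put $\bar z=(u_0(b_0),\dots,u_n(b_n))$. By stationarity, the DCF$_0$-type $q$ of $(\bar b,\bar z)$ over $E$ does not depend on $\bar b$. By Lemma \ref{trivial}, $X_1(\acl(E\bar b))$ consists of $X_1(E)$ and the entries of $\bar z$.

By Step 1, the complete type over $E$ of a realization $(\bar b,\bar z)$ of $q$ is determined by the type of $\bar z$ over $X_1(E)$ in the language of $N$. By compactness, any formula $\phi(\bar b)$ is equivalent on $q$ to a formula $\psi(\bar z)$ in that language. So $\phi$ separates over $E$, and Lemma \ref{criterion} applies.

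\paragraph{Step 3: the predicate.} Let $R_1,\dots,R_r$ be the relations of $N$, of arities $m_1,\dots,m_r$. Choose pairwise distinct powers of two $\lambda_{j,i}\geqslant8$, for $j\leqslant r$ and $i\leqslant m_j$. Let $C$ be the underlying field of $U$, let $H=X_1(U)$, and put
$$P=H\ \cup\ (-2)H\ \cup\ \bigcup_{j\leqslant r}\Big\{\sum_i\lambda_{j,i}x_i\ \Big|\ (x_1,\dots,x_{m_j})\in R_j\Big\}.$$
The set $H$ is linearly independent over $\Q$, by Lemma \ref{indep}. Comparing coefficients, we see that $0\notin P$ and that $H=\{c\in P\mid-2c\in P\}$. By uniqueness of binary expansions, a tuple $\bar x\in H^{m_j}$ lies in $R_j$ iff $\sum_i\lambda_{j,i}x_i\in P$.

So $(C,+,\cdot,P)$ defines $N$, and it is a reduct of $(U,N)$. Together with Step 2, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorems \ref{mekler} and \ref{main} for derivations]
Take $(C,P)$ from Proposition \ref{code}, and $k$ from Proposition \ref{exist}. Then $k$ defines a model of $\mathrm{Th}(N)$, and by Theorem \ref{transferC} it is \NIPn iff $N$ is.

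For Theorem \ref{main}, let $N$ be the random $n$-uniform hypergraph. For $x_1,\dots,x_n\in H$, the formula $\phi(\lambda_{1,1}x_1,\dots,\lambda_{1,n}x_n)$ holds in $k$ iff $\sum_i\lambda_{1,i}x_i\in P$, that is, iff $\bar x$ is an edge. So $\phi$ has \IP{n-1}.
\end{proof}

\section{\texorpdfstring{\NIPn}{NIPn} difference fields}\label{sec-auto}

\subsection{Lifting a derivation to an automorphism}

Fix $k\vDash T$. Let $K=k((t^{\Q}))$ be the Hahn field, with valuation $v$, valuation ring $\OO$ and value group $\Gamma=\Q$. It is algebraically closed. Let $\partial$ act on $K$ coefficientwise, and put
$$\sigma=\exp(t\partial)=\sum_{j\geqslant0}\frac{t^j\partial^j}{j!},\qquad D=\frac{\sigma-\mathrm{id}}t .$$
Then $\sigma$ is an automorphism of $K$, with inverse $\exp(-t\partial)$. We have
$$D(xy)=xDy+yDx+t\,Dx\,Dy,\qquad v(Dx)\geqslant v(x),\qquad D(t^\gamma)=0,$$
and $D$ induces $\partial$ on the residue field. In particular, $\sigma$ induces the identity on $k$ and on $\Gamma$.

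This is one of Scanlon's valued $D$-fields. A \emph{$D$-polynomial} in $x$ is a polynomial in $x,Dx,D^2x,\dots$ His results apply because $k$ has characteristic $0$, $k^\times$ is divisible, and nonzero linear differential operators are surjective on $k$. They give the following.

\begin{fct}[{\cite[\S\S6--7]{Sc}}]\label{scanlon}
\ 
\begin{enumerate}
\item $K$ is $D$-henselian. That is, let $f$ be a $D$-polynomial over $\OO$ and $a\in\OO$. If $v(f(a))>0$ and some partial derivative of $f$ is a unit at $a$, then $f$ has a root congruent to $a$ modulo the maximal ideal.
\item The three-sorted structure $(K,k,\Gamma;D,t,v,\res)$ eliminates field quantifiers. So every formula with free variables $x$ in $K$ is equivalent to a Boolean combination of formulas
$$f(x)=0,\qquad\chi\big(v(f_1(x)),\dots,v(f_r(x))\big),\qquad\rho\Big(\res\frac{f_1(x)}{g_1(x)},\dots,\res\frac{f_r(x)}{g_r(x)}\Big),$$
where $f$ and the $f_i,g_i$ are $D$-polynomials over $\mathbb Z[t]$, $\chi$ is a formula of ordered groups, and $\rho$ is a formula of differential fields.
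\end{enumerate}
\end{fct}

Any fixed convention may be used for $v(0)$ and for residues which are not defined.

\begin{lem}\label{defval}
We have $\{\sigma(x)/x\mid x\in K^\times\}=1+t\OO$. Hence the pure difference field $(K,\sigma)$ defines $\OO$ and interprets $(k,\partial)$, with the parameter $t$.
\end{lem}

\begin{proof}
Since $\sigma(x)/x=1+t\,Dx/x$, one inclusion is clear. For the other, let $a\in\OO$. The equation $y'=\res(a)\,y$ has a nonzero solution in $k$. By $D$-henselianity, it lifts to a nonzero root $x$ of $Dx-ax$, and then $\sigma(x)/x=1+ta$. Finally, $D$ is definable from $\sigma$ and $t$, and it induces $\partial$ on the residue field.
\end{proof}

\subsection{Transfer from the residue field}

Let $E$ be a subfield of a valued field. Nonzero elements $\beta_1,\dots,\beta_r$ are \emph{separated over $E$} if $v(\sum e_j\beta_j)=\min_jv(e_j\beta_j)$ for all $e_j\in E$.

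\begin{fct}[Baur; see {\cite[Ch.~12]{HHM}}]\label{baur}
If $E$ is maximally complete, every finite-dimensional $E$-subspace of a valued field extension of $E$ has a separated basis.
\end{fct}

\begin{thm}\label{transferK}
Let $n\geqslant1$. If $(k,\partial)$ is \NIPn, then so is $(K,v,\sigma)$.
\end{thm}

\begin{proof}
Pass to a monster model of the three-sorted structure, keeping the same notation. Let $\mathcal L_0$ be the language of valued fields. Its quantifier-free formulas are NIP, since $K$ is algebraically closed. As $k^\times$ is divisible, the residue map $\OO^\times\to k^\times$ extends to a homomorphism $\ac\colon K^\times\to k^\times$. We fix one, and do not add it to the language.

By Fact \ref{scanlon}, any formula in field variables $x_0,\dots,x_n$ is obtained by substituting $(x_s,Dx_s,\dots,D^lx_s)$, for each $s$, into a formula $\phi$ of the shape described there in which all the polynomials are ordinary ones. Such a substitution cannot create \IPn. So it is enough to prove that $\phi$ is \NIPn. Let $d$ bound the degrees of the polynomials in $\phi$.

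By saturation, every countable subset of $K$ lies in a small maximally complete subfield $E$ containing $t$. We show that $\phi$ separates over $E$. Let $\bar p$ be a frame over $E$.

For $b$ realizing $p_s|E$, Fact \ref{baur} gives polynomials $\beta_{s,j}$ over $E$ whose values at $b$ form a separated basis of the $E$-span of the monomials of degree at most $d$ in $b$. These polynomials, and the expressions of the monomials in this basis, can be chosen to depend only on $p_s|E$. For a $\bar p$-tuple $\bar b$ and $J=(j_0,\dots,j_n)$, put $\beta_J=\prod_s\beta_{s,j_s}(b_s)$.

\paragraph{Claim.} The $\beta_J$ are separated over $E$.

\medskip
We argue by descending induction on $s$. Suppose that the products $\gamma_I$ of the factors with index $>s$ are separated over $E$. For any polynomials $g_I$ over $E$, the formula
$$v\Big(\sum_Ig_I(x)\gamma_I\Big)=\min_Iv\big(g_I(x)\gamma_I\big)$$
holds for all tuples $x$ from $E$. By finite satisfiability, it holds for $x=b_s$. Take the $g_I$ to be $E$-linear combinations of the $\beta_{s,j}$. Since the $\beta_{s,j}(b_s)$ are separated over $E$, so are the products $\beta_{s,j}(b_s)\gamma_I$. This proves the claim.

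\medskip
Let $u_s(b)$ list the values $v(\beta_{s,j}(b))$ and $\ac(\beta_{s,j}(b))$. Each polynomial $f$ occurring in $\phi$ satisfies $f(\bar b)=\sum_Je_J\beta_J$, with coefficients $e_J\in E$ which do not depend on the $\bar p$-tuple $\bar b$. If they are all zero, then $f$ vanishes on all $\bar p$-tuples. Otherwise, the claim gives
$$v(f(\bar b))=\min_J\Big(v(e_J)+\sum_sv(\beta_{s,j_s}(b_s))\Big)$$
and
$$\ac(f(\bar b))=\sum_J\ac(e_J)\prod_s\ac(\beta_{s,j_s}(b_s)),$$
where the last sum runs over the $J$ attaining the minimum. Moreover, the residue of a quotient is determined by the values and the angular components of its two terms.

We split into finitely many cases, according to where the minima are attained and how they compare. This shows that, on $\bar p$-tuples, $\phi(\bar b)$ is equivalent to a fixed Boolean combination of formulas of $\Gamma$ and of $(k,\partial)$, with parameters, evaluated at $(u_0(b_0),\dots,u_n(b_n))$. The divisible ordered group $\Gamma$ is NIP and $(k,\partial)$ is \NIPn. So this combination is \NIPn, by Fact \ref{CPT}. Hence $\phi$ separates over $E$, and Lemma \ref{criterion} concludes.
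\end{proof}

\begin{proof}[Proof of Theorems \ref{mekler} and \ref{main} for automorphisms, and of Corollary \ref{valued}]
Given $N$, let $k\vDash T$ be the differential field built in Section \ref{sec-diff}, and let $(K,v,\sigma)$ be as above. By Lemma \ref{defval}, $(K,\sigma)$ defines $v$ and interprets $(k,\partial)$, hence also a model of $\mathrm{Th}(N)$. So if $(K,\sigma)$ is \NIPn, then $N$ is. Conversely, if $N$ is \NIPn, then so is $(k,\partial)$, and so is $(K,v,\sigma)$ by Theorem \ref{transferK}. Taking for $N$ the random $n$-uniform hypergraph gives the second part of Theorem \ref{main}, as well as Corollary \ref{valued}.
\end{proof}

\end{document}
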